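\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{claim*}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Poly}{\operatorname{Poly}}

\title[Geometric subgroups of $Out(F_N)$]{A local-to-global principle for geometric subgroups of $Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H\le Out(F_N)$, and suppose that each element of $H$ has a power induced by a homeomorphism of a compact surface, where the surface may depend on the element. We prove that a finite index subgroup of $H$ is induced by homeomorphisms of a single surface. No irreducibility or finite generation is assumed. More generally, every subgroup contains one element that detects all of its finite orbits on one-ended multiwords of bounded complexity.
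\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F_N$ be a free group of rank $N\ge2$. An identification of $F_N$ with the fundamental group of a compact surface $S$ turns the homeomorphisms of $S$ into outer automorphisms of $F_N$. A subgroup of $Out(F_N)$ is \emph{geometric} if all of its elements arise in this way from one surface and one identification. An element is \emph{geometric} if the cyclic subgroup that it generates is. We allow any number of boundary components, and $S$ need not be orientable.

Bestvina and Handel \cite{BH} proved that a fully irreducible element either is geometric or has no periodic conjugacy class. Using north-south dynamics on geodesic currents, Uyanik \cite{U} extended this to subgroups: a subgroup containing a fully irreducible element either is geometric or contains an atoroidal fully irreducible element. So for these subgroups, geometricity can be tested one element at a time.

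Several other properties of a subgroup $H\le Out(F_N)$ are known to be witnessed by single elements. Either $H$ virtually fixes the conjugacy class of a proper free factor, or it contains a fully irreducible element; this is due to Handel--Mosher \cite{HM} and Horbez \cite{Ho}. Either $H$ virtually fixes a nontrivial conjugacy class, or it contains an atoroidal element; this is due to Clay--Uyanik \cite{CU} and Guirardel--Horbez \cite{GH}. Guerch \cite{Gu} showed that $H$ contains an element whose polynomially growing conjugacy classes are exactly those of $H$. For a single automorphism, geometricity was studied by Bering--Qing--Wigglesworth \cite{BQW}.

These theorems do not say whether an arbitrary subgroup made of geometric elements is virtually geometric. There are two difficulties. A reducible element can be realized on infinitely many marked surfaces. Also, a surface is determined by its boundary classes, and in general no element of $H$ has the same periodic classes as $H$ (Example~\ref{ex1}). Our first result answers the question for all subgroups. Let $IA_N(3)$ denote the kernel of $Out(F_N)\to GL_N(\Z/3\Z)$.

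\begin{theor}\label{A}
Let $H\le Out(F_N)$ be any subgroup. Then exactly one of the following holds:
\begin{enumerate}
\item $H$ contains an element no nonzero power of which is geometric.
\item The finite index subgroup $H\cap IA_N(3)$ is geometric.
\end{enumerate}
In particular, a subgroup of $IA_N(3)$ is geometric if and only if each of its elements is geometric.
\end{theor}

Surfaces are a special case of a more general phenomenon. A \emph{multiword} is a finite set $m$ of nontrivial conjugacy classes of $F_N$. It is \emph{one-ended} if there is no nontrivial free splitting of $F_N$ in which all of its members are elliptic. Its \emph{complexity} is the least total cyclic length of its members with respect to any basis. The boundary of a surface is a one-ended multiword whose complexity is bounded in terms of $N$.

\begin{theor}\label{B}
For every subgroup $H\le Out(F_N)$ and every $L\ge1$ there is $\varphi\in H$ with the following property. If a one-ended multiword of complexity at most $L$ is $\varphi$-periodic, then its $H$-orbit is finite.
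\end{theor}

Neither the bound on complexity nor one-endedness can be dropped; see Examples~\ref{ex1} and~\ref{ex2}.

Theorem~\ref{B} follows from a dichotomy that locates the obstruction to detecting all periodic classes with one element. The classes that grow polynomially under every element of $H$ are carried by finitely many subgroups of $F_N$, on which $H$ virtually acts. We say that $H$ has \emph{abelian polynomial part} if these actions are virtually abelian (Definition~\ref{polypart}). A \emph{twistor} of $\varphi$ is an element, not a proper power, around which the iterates of some polynomially growing class wind more and more (Definition~\ref{twistor}).

\begin{theor}\label{C}
Let $H\le Out(F_N)$ be any subgroup.
\begin{enumerate}
\item If $H$ has abelian polynomial part, then there is $\varphi\in H$ whose periodic conjugacy classes are exactly the classes with finite $H$-orbit.
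\item Otherwise, for every finite index subgroup $K\le F_N$, some element of $H$ has a twistor in $K$.
\end{enumerate}
\end{theor}

In case (2) there are twistors arbitrarily close to the identity in the profinite topology. This cannot happen for automorphisms that preserve a one-ended multiword of bounded complexity, because their twistors lie in finitely many automorphic orbits.

The deep inputs are Guerch's theorem and the Kolchin theorem of Bestvina--Feighn--Handel \cite{BFH2}. Lemma~\ref{generic} is closely related to the theory of generic elements of abelian subgroups due to Feighn and Handel \cite{FH}; we give a direct proof of the statement that we need. The new steps are the obstruction of Section~\ref{S4} and the way in which the exponential and polynomial kinds of genericity are combined.

We should be plain about the scope. Theorem~\ref{A} removes the irreducibility hypothesis from the geometric side of the alternative in \cite{U}. It does not settle the larger problems that grew out of that paper, such as those on hyperbolic extensions of free groups.

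\section{Preliminaries}

\subsection{Growth of conjugacy classes}
All conjugacy classes are assumed nontrivial. Fix a basis of $F_N$ and write $\|c\|$ for the cyclic length of a class $c$. For $\varphi\in Out(F_N)$, let $\Per(\varphi)$ be the set of $\varphi$-periodic classes. Let $\Poly(\varphi)$ be the set of classes $c$ for which $\|\varphi^n(c)\|$, $n\ge1$, is bounded by a polynomial in $n$. If every class lies in $\Poly(\varphi)$, we call $\varphi$ \emph{polynomially growing}.

For a subgroup $H$, let $\Per(H)$ be the set of classes with finite $H$-orbit, and put
\[
\Poly(H)=\bigcap_{\varphi\in H}\Poly(\varphi).
\]
Both sets are $H$-invariant, and neither changes when $H$ is replaced by a finite index subgroup.

A family of subgroups $A_1,\dots,A_k$ is \emph{malnormal} if $A_i\cap gA_jg^{-1}\neq1$ implies $i=j$ and $g\in A_i$.

\begin{thm}[{\cite[Section 1]{Le09}; see also \cite{Gu}}]\label{levitt}
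For each $\varphi\in Out(F_N)$ there is a finite malnormal family of nontrivial finitely generated subgroups such that $\Poly(\varphi)$ is the set of classes that meet a member of the family.
\end{thm}

\begin{thm}[\cite{Gu}]\label{guerch}
Let $N\ge3$. Every subgroup $H\le Out(F_N)$ contains an element $\varphi$ with $\Poly(\varphi)=\Poly(H)$.
\end{thm}

\begin{thm}[{\cite[Part II]{HM}}]\label{aperiodic}
If $\varphi\in IA_N(3)$, then every $\varphi$-periodic conjugacy class is fixed by $\varphi$.
\end{thm}

\subsection{Subgroups and free splittings}
A \emph{one-edge free splitting} of a free group $B$ is a decomposition $B=B_1*B_2$ with both factors nontrivial, or an HNN extension $B=B_1*\langle t\rangle$ over the trivial group. We identify it with its Bass--Serre tree.

\begin{thm}[\cite{BFH1,BFH2,BFH3,Al}]\label{tits}
A subgroup of $Out(F_N)$ either contains a nonabelian free group, or is finitely generated and virtually abelian.
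\end{thm}

\begin{thm}[\cite{BFH2}]\label{kolchin}
Let $B$ be a free group of finite rank at least $2$. Let $U\le Out(B)$ be finitely generated and consist of polynomially growing elements. Then a finite index subgroup of $U$ preserves a one-edge free splitting of $B$.
\end{thm}

In \cite{BFH2} this is proved for unipotent groups, and the conclusion is an invariant nontrivial simplicial tree with trivial edge stabilizers. The level $3$ subgroup of $U$ is unipotent, and after passing to a further finite index subgroup one can collapse all orbits of edges but one.

\subsection{Surfaces and one-ended multiwords}
Let $S$ be a compact surface with $\pi_1(S)=F_N$. Orienting its boundary components gives a one-ended multiword $\partial S$. Only finitely many surfaces have Euler characteristic $1-N$, so the complexity of $\partial S$ is at most some constant $L_N$. By the Dehn--Nielsen--Baer theorem for surfaces with boundary \cite{ZVC}, an outer automorphism that fixes each member of $\partial S$ is induced by a homeomorphism of $S$.

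For general one-ended multiwords we use the following consequence of JSJ theory. A \emph{surface vertex} of a graph of groups is a vertex whose group is the fundamental group of a compact surface, with each incident edge group contained in a boundary subgroup.

\begin{thm}[{\cite[Section 4]{GL}; see also \cite{Le05}}]\label{jsj}
Let $m$ be a one-ended multiword. There is a splitting $\Lambda$ of $F_N$ as a finite graph of groups with infinite cyclic edge groups, with a distinguished set of surface vertices, for which the following holds. Each element of some finite index subgroup of the stabilizer of $m$
\begin{enumerate}
\item preserves the Bass--Serre tree and acts trivially on the underlying graph;
\item acts on each distinguished vertex group as a homeomorphism of the surface that fixes the boundary;
\item acts by conjugation on every other vertex group.
\end{enumerate}
\end{thm}

For $m=\partial S$ the graph $\Lambda$ is a single surface vertex. Thus Theorem~\ref{A} does not depend on JSJ theory.

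\section{Generic elements of subgroups}

We first note that Theorem~\ref{guerch} implies a stronger version of itself.

\begin{prop}\label{characters}
Let $N\ge2$, let $H\le Out(F_N)$, and let $\chi_1,\dots,\chi_r\colon H\to\Z$ be nonzero homomorphisms, where $r\ge0$. Then there is $\varphi\in H$ with $\Poly(\varphi)=\Poly(H)$ and $\chi_j(\varphi)\ne0$ for all $j$.
\end{prop}

\begin{proof}
Let $\tilde H$ be the preimage of $H$ in $Aut(F_N)$, and put
\[
\hat F=F_N*\Z*\langle a_1,b_1\rangle*\dots*\langle a_r,b_r\rangle .
\]
Let $\theta_j$ be the automorphism $a_j\mapsto a_jb_ja_j$, $b_j\mapsto b_ja_j$. The action on homology shows that $[a_j]$ grows exponentially under every nonzero power of $\theta_j$.

Let $\Phi\in\tilde H$ act on $\hat F$ by $\Phi$ on $F_N$, trivially on $\Z$, and by $\theta_j^{\chi_j(\Phi)}$ on $\langle a_j,b_j\rangle$. This defines a homomorphism $\tilde H\to Out(\hat F)$, with image $\hat H$. By Theorem~\ref{guerch} there is $\Phi\in\tilde H$ whose image $\hat\varphi$ satisfies $\Poly(\hat\varphi)=\Poly(\hat H)$. Let $\varphi$ be the image of $\Phi$ in $H$.

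Restricting this equality to the classes in the free factor $F_N$ gives $\Poly(\varphi)=\Poly(H)$. Since $\chi_j\neq0$, the class $[a_j]$ is not in $\Poly(\hat H)$. It is therefore not in $\Poly(\hat\varphi)$, so $\chi_j(\varphi)\neq0$.
\end{proof}

By Proposition~\ref{characters} and Theorem~\ref{levitt}, there is a malnormal family $A_1,\dots,A_k$ of nontrivial finitely generated subgroups such that $\Poly(H)$ is the set of classes that meet some $A_i$.

\begin{lem}
The conjugacy classes $[A_1],\dots,[A_k]$ are determined by $\Poly(H)$. In particular, $H$ permutes them.
\end{lem}

\begin{proof}
Let $\partial^2F_N$ be the space of pairs of distinct points of $\partial F_N$. Let $Z\subset\partial^2F_N$ be the union of the sets $\partial^2A$, where $A$ runs over all conjugates of the $A_i$. Only finitely many of the minimal subtrees of these subgroups contain a given vertex of the Cayley tree, so $Z$ is closed. Hence $Z$ is the closure of the set of pairs $(g^{-\infty},g^{\infty})$ with $[g]\in\Poly(H)$.

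Finitely generated subgroups whose limit sets meet have nontrivial intersection. By malnormality, the sets $\partial A$ are therefore pairwise disjoint, and $A$ is the stabilizer of $\partial A$. For $\xi\in\partial A$ we have $\partial A=\{\xi\}\cup\{\eta:(\xi,\eta)\in Z\}$. So $Z$ determines the subgroups $A$.
\end{proof}

Let $H_0\le H$ be the finite index subgroup that fixes every $[A_i]$. Each $A_i$ is its own normalizer, so restriction defines homomorphisms
\[
\rho_i\colon H_0\to Out(A_i).
\]
Cyclic length in $A_i$ is comparable to cyclic length in $F_N$. Thus every element of $\rho_i(H_0)$ is polynomially growing.

\begin{defn}\label{polypart}
The group $H$ has \emph{abelian polynomial part} if $\rho_i(H_0)$ is virtually abelian for all $i$.
\end{defn}

The next lemma finds generic elements in the abelian case. It is phrased for extensions so that it can be proved by induction. Consider an extension
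\[
1\to B\to G\to U\to1,
\]
where $B$ is free of finite rank, $U$ is free abelian of finite rank, and every element of $U$ induces a polynomially growing outer automorphism of $B$.

A \emph{character} is a homomorphism $U\to\mathbb Q$. Every homomorphism from a finite index subgroup of $U$ to $\Z$ extends uniquely to a character. Given a finite set $X$ of nonzero characters, an element of $G$ is \emph{$X$-generic} if no member of $X$ vanishes on its image in $U$. A \emph{section} is a subgroup of $G$ that maps isomorphically onto a finite index subgroup of $U$.

\begin{lem}\label{generic}
Let $\mathcal S$ be a finite set of sections. There is a finite set $X$ of nonzero characters with the following properties.
\begin{enumerate}
\item[(a)] If $S$ and $S'$ are $B$-conjugates of members of $\mathcal S$, and $S\cap S'$ contains an $X$-generic element, then $S$ and $S'$ are commensurable.
\item[(b)] If $c\in B\setminus\{1\}$ commutes with an $X$-generic element, then the centralizer of $c$ in $G$ maps onto a finite index subgroup of $U$.
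\end{enumerate}
\end{lem}

\begin{proof}
Positive powers of generic elements are generic. We may therefore replace $U$ by a finite index subgroup, and $G$ and the sections by the corresponding subgroups. We argue by induction on the rank of $B$.

Suppose first that the rank is at most one. We may assume that $B$ is central, and then (b) is clear. Two members of $\mathcal S$ differ by a homomorphism from a finite index subgroup of $U$ to $B\le\Z$. Let $X$ consist of those differences that are nonzero. If two members share a generic element, their difference vanishes on it and must be zero. This proves (a).

Now suppose that the rank is at least two. By Theorem~\ref{kolchin} we may assume that the action of $B$ on the tree $T$ of a one-edge free splitting extends to $G$. We may also assume that $G$ has the same orbits as $B$ on vertices and on oriented edges. Then each edge stabilizer $G_e$ is a section, and these sections are all $B$-conjugate. We add one of them to $\mathcal S$. Each vertex stabilizer $G_v$ is an extension of $U$ by a free factor $B_v$ of smaller rank, to which the inductive hypothesis applies.

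\smallskip
\noindent\emph{Sections with a fixed point.}
For each $S\in\mathcal S$ that fixes a vertex, choose such a vertex $x_S$. Say that a section is \emph{marked at $v$} if it equals $bSb^{-1}$ for some such $S$ and some $b\in B$ with $bx_S=v$, or if it is the stabilizer of an edge at $v$.

The sections marked at $v$ lie in $G_v$ and form finitely many $B_v$-conjugacy classes. Apply the inductive hypothesis to them, for one vertex $v$ in each orbit, and put the resulting characters in $X$. Conjugation by $B$ does not change images in $U$. So at every vertex $v$, property (b) holds in $G_v$, and two sections marked at $v$ that share a generic element are commensurable.

\begin{claim*}
Let $S$ be marked at $v$, and let $s\in S$ be generic. If $s$ fixes a vertex $w$, then $s$ lies in a section that is marked at $w$ and commensurable with $S$.
\end{claim*}

We induct on $d(v,w)$. If $w\ne v$, then $s$ fixes the first edge $e$ of the segment $[v,w]$. Thus $s\in S\cap G_e$, and $S$ is commensurable with $G_e$. The section $G_e$ is also marked at the other endpoint of $e$, which is closer to $w$. The claim follows.

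Let $S$ and $S'$ be as in (a), and suppose that both have fixed points. They are marked at some vertices $v$ and $v'$. Apply the claim to their common generic element with $w=v'$. We obtain a section marked at $v'$ that is commensurable with $S$ and shares a generic element with $S'$. Hence $S$ and $S'$ are commensurable.

\smallskip
\noindent\emph{Sections without a fixed point.}
Such a member $S$ of $\mathcal S$ is finitely generated and abelian. It therefore contains a loxodromic element \cite{Se}, and it acts by translations on the axis $\ell$ of that element. The signed translation length is a nonzero character, which we put in $X$. Every generic element of $S$ is then loxodromic with axis $\ell$.

Let $G_\ell$ be the stabilizer of $\ell$. The group $B_\ell=B\cap G_\ell$ is torsion-free and acts faithfully on $\ell$, so its rank is at most one. The $B$-conjugates of members of $\mathcal S$ that have axis $\ell$ form finitely many $B_\ell$-conjugacy classes of sections of $G_\ell$. Apply the first case of the induction to $G_\ell$ and these sections, and put the resulting characters in $X$. Do this for each member of $\mathcal S$ without a fixed point.

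Now let $S$ and $S'$ be as in (a), and suppose that $S$ has no fixed point. After conjugating by $B$ we may assume $S\in\mathcal S$. The common generic element is loxodromic, so $S'$ has no fixed point and has the same axis as $S$. By the choice of $X$, the two sections are commensurable. This completes the proof of (a).

\smallskip
\noindent\emph{Proof of} (b). Let $s$ be a generic element that commutes with $c$. If $c$ is elliptic, it fixes a unique vertex $v$. Then $s\in G_v$, and we conclude by (b) for $G_v$.

If $c$ is loxodromic, then $s$ translates along its axis. So for suitable $p\ge1$ and $q\in\Z$, the generic element $s^pc^q$ fixes this axis pointwise. For an edge $e$ of the axis we get $s^pc^q\in G_e\cap cG_ec^{-1}$. By (a), this intersection has finite index in $G_e$. If $y$ lies in it, then $y$ and $c^{-1}yc$ both belong to $G_e$ and have the same image in $U$, so they are equal. Thus a finite index subgroup of $G_e$ centralizes $c$.
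\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
By Theorem~\ref{tits} there is a finite index subgroup $H_1\le H_0$ whose image $U$ in $\prod_iOut(A_i)$ is free abelian of finite rank. For each $A_i$ of rank at least two, pull back the extension
\[
1\to A_i\to Aut(A_i)\to Out(A_i)\to1
\]
along $U\to Out(A_i)$, and apply Lemma~\ref{generic} with $\mathcal S=\emptyset$. Clearing denominators in the resulting characters gives finitely many nonzero homomorphisms $H_1\to\Z$. By Proposition~\ref{characters} there is $\varphi\in H_1$ on which none of them vanishes and such that $\Poly(\varphi)=\Poly(H_1)=\Poly(H)$.

Clearly $\Per(H)\subset\Per(\varphi)$. Conversely, a class in $\Per(\varphi)$ lies in $\Poly(H)$, so it is represented by some $c\in A_i$. If $A_i$ is cyclic, the class has finite $H$-orbit. Otherwise, malnormality shows that the $A_i$-conjugacy class of $c$ is periodic under $\rho_i(\varphi)$. So $c$ commutes with a lift of a positive power of $\varphi$ to the extension, and this lift is generic. By Lemma~\ref{generic}(b), a finite index subgroup of $H_1$ fixes the class of $c$. Hence $\Per(\varphi)=\Per(H)$.
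\end{proof}

\section{Twistors}\label{S4}

\begin{defn}\label{twistor}
Let $z\in F_N$ be nontrivial and not a proper power. We call $z$ a \emph{twistor} of $\varphi\in Out(F_N)$ if there are a class $c\in\Poly(\varphi)\setminus\Per(\varphi)$, integers $n_j\to\infty$, and representatives $g_j$ of $\varphi^{n_j}(c)$ such that
\[
(g_j^{-\infty},g_j^{\infty})\to(z^{-\infty},z^{\infty})\quad\text{in }\partial^2F_N.
\]
\end{defn}

Since $c$ is not periodic, $\|\varphi^n(c)\|\to\infty$. A twistor of $\varphi$ is a twistor of every positive power of $\varphi$, as one sees by passing to a subsequence on which the residue of $n_j$ is constant. We write $\bar w$ for the cyclic reduction of a word $w$.

\begin{lem}\label{words}
Let $a_1,\dots,a_r\in F_N$ and $y_1,\dots,y_r\in F_N\setminus\{1\}$. Put $w_n=a_1y_1^n\cdots a_ry_r^n$, and suppose that $\|w_n\|\to\infty$. Suppose that along a subsequence the endpoints of suitable conjugates of $w_n$ converge to those of an element $z$ that is not a proper power. Then some $y_i$ is conjugate to a power of $z$.
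\end{lem}

\begin{proof}
The word $w_n$ is a concatenation of boundedly many reduced words, each of which is either independent of $n$ or equal to some $\bar y_i^{\,n}$. In free and cyclic reduction, the surviving letters of each of these words form a subword. Hence the cyclic word $\bar w_n$ is a concatenation of boundedly many pieces, each of which has bounded length or is a subword of a power of some $\bar y_i$.

By hypothesis, the cyclic words $\bar w_n$ contain arbitrarily long subwords of powers of $\bar z$. So for some $i$, the powers of $\bar y_i$ and of $\bar z$ have arbitrarily long common subwords. It follows that $y_i$ is conjugate to a power of $z$.
\end{proof}

\begin{prop}\label{finite}
For every $L$ there is a set $\mathcal Z_L\subset F_N\setminus\{1\}$, which is a finite union of $Aut(F_N)$-orbits, with the following property. If $\varphi$ has a periodic one-ended multiword of complexity at most $L$, then every twistor of $\varphi$ lies in $\mathcal Z_L$.
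\end{prop}

\begin{proof}
There are finitely many orbits of multiwords of complexity at most $L$, so it suffices to treat a single one-ended multiword $m$. Let $\Lambda$ be given by Theorem~\ref{jsj}. Consider the edge groups of $\Lambda$ and the cyclic groups carried by essential simple closed curves in the distinguished surfaces, boundary curves included. Let $\mathcal Z$ be the set of automorphic images of generators of the maximal cyclic subgroups that contain these groups.

Each surface carries finitely many simple closed curves up to homeomorphisms that fix the boundary pointwise. Such homeomorphisms extend to automorphisms of $F_N$. So $\mathcal Z$ is a finite union of orbits.

Let $m$ be $\varphi$-periodic. We may replace $\varphi$ by a positive power, so assume that it satisfies the conclusions of Theorem~\ref{jsj}. Apply the Nielsen--Thurston classification \cite{Th} to each distinguished surface, and refine $\Lambda$ along the reducing curves. After passing to a further power, $\varphi$ acts trivially on the refined graph. On each vertex group it acts either by conjugation or as a pseudo-Anosov homeomorphism. Insert a cyclic vertex at each boundary component of each pseudo-Anosov surface. Each such component then carries exactly one edge, whose group is the full boundary subgroup. Call the resulting splitting $\Lambda'$. Each of its edge groups is generated by a power of an element of $\mathcal Z$.

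Let $c\in\Poly(\varphi)\setminus\Per(\varphi)$. An elliptic class is either fixed, or a nonperipheral class in a pseudo-Anosov surface, in which case it grows exponentially. So $c$ is loxodromic in the Bass--Serre tree of $\Lambda'$.

We show that the axis of $c$ avoids the pseudo-Anosov vertices. Suppose that it passes through a vertex with surface $\Sigma$ and pseudo-Anosov map $f$. The two edges of the axis at this vertex correspond to two distinct boundary lines of $\tilde\Sigma$, and so determine an essential arc $\alpha$ in $\Sigma$. The class $\varphi^n(c)$ determines the arc $f^n(\alpha)$ in the same way.

The arc $\alpha$ crosses the invariant laminations of $f$, so the minimal length of $f^n(\alpha)$ grows exponentially. In a graph of spaces for $\Lambda'$, any loop representing $\varphi^n(c)$ lifts to a path that meets both of the corresponding boundary lines within one period. The subgroup $\pi_1(\Sigma)$ is undistorted in $F_N$. Hence $\|\varphi^n(c)\|$ grows exponentially, which is a contradiction.

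Thus $c$ is carried by a component of the graph of groups obtained from $\Lambda'$ by deleting the pseudo-Anosov vertices and their edges. On this component $\varphi$ acts by conjugation on every vertex group. It is therefore represented by an automorphism of the path group that fixes the vertex groups pointwise and sends each edge letter $t_e$ to $x_et_ey_e$. Here $x_e$ and $y_e$ lie in the adjacent vertex groups and normalize the edge group; see \cite[Section 2]{Le05}.

In a free group, the normalizer of a nontrivial cyclic subgroup is the maximal cyclic subgroup containing it. So $x_e$ and $y_e$ represent powers of elements of $\mathcal Z$. The $n$-th iterate sends $t_e$ to $x_e^nt_ey_e^n$. It follows that $\varphi^n(c)$ is represented by a word $a_1y_1^n\cdots a_ry_r^n$ in which each $y_i$ is a nontrivial power of an element of $\mathcal Z$. By Lemma~\ref{words}, every twistor of $\varphi$ lies in $\mathcal Z$.
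\end{proof}

We now produce twistors that escape any given finite union of orbits.

\begin{proof}[Proof of Theorem~\ref{C}(2)]
By Theorem~\ref{tits}, some $\rho_i(H_0)$ contains a nonabelian free group. Call a free factor $B$ of $A_i$ \emph{large} if the stabilizer of $[B]$ in $\rho_i(H_0)$ has an image in $Out(B)$ that contains a nonabelian free group. The factor $A_i$ itself is large. Choose a large factor $B$ of minimal rank; this rank is at least two. Let $U$ be a finitely generated nonabelian free subgroup of the image in $Out(B)$.

The elements of $U$ are polynomially growing. By Theorem~\ref{kolchin}, we may assume after passing to finite index that $U$ preserves a one-edge free splitting of $B$ and acts trivially on its quotient graph. The vertex groups have smaller rank, so they are not large. Hence $U$ acts on each of them with nontrivial kernel. The intersection $D$ of these kernels, of which there are at most two, is a nontrivial normal subgroup of $U$. In particular $D$ is nonabelian.

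The elements of $D$ are twists of the splitting \cite{Le05}. We record their form in the two cases.

\emph{Case 1: $B=B_1*B_2$.} Each $\delta\in D$ has a representative that acts on $B_1$ as conjugation by some $u\in B_1$ and on $B_2$ as conjugation by some $v\in B_2$. This embeds $D$ in $Inn(B_1)\times Inn(B_2)$. One of the two projections has nonabelian image, say the second. Then $B_2$ is nonabelian, and $\delta\mapsto v$ is a homomorphism $D\to B_2$ with nonabelian image.

\emph{Case 2: $B=B_1*\langle t\rangle$.} Each $\delta\in D$ has a representative that fixes $B_1$ pointwise and sends $t$ to $u^{-1}tv$, with $u,v\in B_1$. Since $D$ is nonabelian, so is $B_1$, and $\delta\mapsto(u,v)$ embeds $D$ in $B_1\times B_1$. Replacing $t$ by $t^{-1}$ if necessary, we may assume that $\delta\mapsto v$ has nonabelian image.

In either case, choose $\delta_1,\delta_2\in D$ whose images $v_1,v_2$ do not commute. After replacing them by positive powers we have $v_1,v_2\in K$, and these elements still do not commute. Let $\delta=[\delta_1,\delta_2]$, and let $u$ and $v$ be the associated elements. Then
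\[
v=[v_1,v_2]\in K\setminus\{1\}.
\]
A nontrivial commutator in a free group is not a proper power \cite{Sch}, so $v$ is not a proper power in $F_N$. Choose $\varphi\in H_0$ that induces $\delta$ on $B$. We show that $v$ is a twistor of $\varphi$. We work in a basis of $B$ adapted to the splitting.

In Case 1, take $g=b_1b_2$, where $b_1\in B_1\setminus\{1\}$ and $b_2\in B_2$ does not commute with $v$. Then $\delta^n[g]$ is the class of
\[
(u^nb_1u^{-n})(v^nb_2v^{-n}),
\]
and no cancellation occurs between the two factors, even cyclically. Since $b_2v^{-\infty}\ne v^{-\infty}$, the cancellation between $v^n$ and $b_2v^{-n}$ is bounded.

In Case 2, take $g=tb$ with $b\in B_1$. If $u\ne1$, choose $b$ so that $bu^{-\infty}\neq v^{-\infty}$, which is possible because $B_1$ is nonabelian. Then $\delta^n[g]$ is the class of $tv^nbu^{-n}$, and the cancellation between $v^n$ and $bu^{-n}$ is bounded.

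In both cases the cyclic word $\delta^n[g]$ has length $O(n)$ and contains $\bar v^{\,n-C}$ for a constant $C$. So the endpoints of suitable representatives converge to those of $v$ in $\partial B$, and hence in $\partial F_N$. The class of $g$ in $F_N$ has unbounded linear growth under $\varphi$. Thus $v\in K$ is a twistor of $\varphi$.
\end{proof}

\section{Subgroups of $Out(F_N)$ consisting of geometric elements}

\begin{proof}[Proof of Theorem~\ref{B}]
A multiword is $\varphi$-periodic if and only if all of its members are, and likewise for finiteness of its $H$-orbit. So if $H$ has abelian polynomial part, the element given by Theorem~\ref{C}(1) works for all $L$.

Suppose that it does not. Choose representatives of the finitely many orbits in the set $\mathcal Z_L$ of Proposition~\ref{finite}. By residual finiteness, there is a characteristic finite index subgroup $K\le F_N$ containing none of them. Then $K\cap\mathcal Z_L=\emptyset$. By Theorem~\ref{C}(2), some $\varphi\in H$ has a twistor in $K$. By Proposition~\ref{finite}, this $\varphi$ has no periodic one-ended multiword of complexity at most $L$.
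\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If (2) holds, then every element of $H$ has a geometric positive power, so (1) fails.

Conversely, suppose that (1) fails. Let $\varphi\in H$ be given by Theorem~\ref{B} with $L=L_N$. Some nonzero power of $\varphi$ is induced by a homeomorphism of a compact surface $S$ with $\pi_1(S)=F_N$. Then $\partial S$ is a $\varphi$-periodic one-ended multiword of complexity at most $L_N$, so its $H$-orbit is finite. By Theorem~\ref{aperiodic}, every element of $H\cap IA_N(3)$ fixes each member of $\partial S$. By the Dehn--Nielsen--Baer theorem, all of these elements are induced by homeomorphisms of $S$. Hence (2) holds.
\end{proof}

We finish with two examples showing that the hypotheses of Theorem~\ref{B} are needed. Write $F_N=A*\langle t\rangle$. For $w\in A$, let $\tau_w$ be the automorphism that fixes $A$ pointwise and sends $t$ to $tw$.

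\begin{exmp}\label{ex1}
Let $N\ge3$, and let $H\le Out(F_N)$ be the image of $\{\tau_w:w\in A\}$. A class that does not meet $A$ has, after inversion if necessary, a cyclic subword $tat$ or $tat^{-1}$ with $a\in A$, where $a\ne1$ in the second case. The automorphism $\tau_w$ replaces this syllable $a$ by $wa$ or by $waw^{-1}$, respectively. These take infinitely many values as $w$ varies. Hence $\Per(H)$ consists of the classes that meet $A$, and no one-ended multiword has a finite $H$-orbit.

On the other hand, for $w\ne1$ the automorphism $\tau_w$ fixes $P=\langle A,twt^{-1}\rangle$ pointwise. Let $m$ consist of the classes of a basis of $P$ and of the products of pairs of distinct basis elements. Suppose that the members of $m$ are elliptic in a free splitting. Then $P$ fixes a vertex $x$, by Serre's lemma \cite{Se}. The element $twt^{-1}$ fixes both $x$ and $tx$, so $tx=x$ and the splitting is trivial. Thus $m$ is one-ended.

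So every element of $H$ fixes a one-ended multiword, although $H$ has no finite orbit on such multiwords. The bound $L$ in Theorem~\ref{B} cannot be removed, and the conclusion of Theorem~\ref{C}(1) fails for $H$.
\end{exmp}

\begin{exmp}\label{ex2}
Let $N\ge4$, write $A=\langle a\rangle*A'$, and let $H$ be the image of $\{\tau_w:w\in A'\}$. For $w\in A'\setminus\{1\}$, the element $atwt^{-1}$ is primitive and fixed by $\tau_w$, but its class has infinite $H$-orbit. The identity fixes $[t]$, which also has infinite $H$-orbit. So for multiwords that are not one-ended, Theorem~\ref{B} fails already when $L=1$.
\end{exmp}

\end{document}
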